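# Primitive Ideals of Twisted Yangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every symmetric pair, each primitive ideal of the twisted Yangian is the annihilator of a simple highest weight module. We also show that the reflection matrix acts on every non-faithful simple module as a polynomial, up to a scalar factor. For Olshanski's twisted Yangians, such modules therefore come from finite $W$-algebras.

*Key words:* twisted Yangians; primitive ideals; Duflo's theorem; reflection equation

*2020 Mathematics Subject Classification:* 17B37; 16D60; 81R50

## 1 Introduction

Twisted Yangians were introduced by G. Olshanski [Ol] for the orthogonal and symplectic Lie algebras. They are coideal subalgebras of Yangians and encode the symmetries of integrable models with a boundary. They have since been constructed for the other classical symmetric pairs [MR, GR] and for arbitrary ones [Ma, BR]; see [Lu] for their classification. P. Conner and N. Guay [CG] realized Olshanski's algebras as limit forms of twisted quantum loop algebras, with a view towards understanding the module categories of both. Much of what is known about these categories concerns finite-dimensional modules [Mo, GRW].

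A list of all simple modules cannot be expected. The accepted substitute is a description of their annihilators, the primitive ideals. For a semisimple Lie algebra, M. Duflo [Du] proved that these are the annihilators of the simple highest weight modules. V. Ginzburg [Gi] extended this to algebras which are finite over a pair of suitable triangular subalgebras. Twisted Yangians have infinite Gelfand–Kirillov dimension, and his theorem does not apply to them. Ideals in enveloping algebras of current and loop algebras were studied in [BS, PS], but for a deformation such results only control leading terms. We know of no earlier description of the primitive ideals of a twisted Yangian.

Our main result, Theorem 2.3, is that Duflo's theorem holds for the twisted Yangians of all symmetric pairs. It also says that every proper primitive quotient is Noetherian and has only finitely many primitive ideals. The proof has two independent parts. Theorem 4.1 states that the reflection matrix is polynomial, up to a scalar, on any simple module with a nonzero annihilator. It is proved by comparing two growth estimates and uses no Drinfeld currents. Theorem 5.1 is a version of Duflo's theorem for filtered algebras, in which Ginzburg's triangular subalgebras are replaced by a dimension condition on the associated variety. That condition is checked in Section 6 using the affine Grassmannian. For the twisted Yangians considered in [CG], Theorem 7.1 then shows that every simple module either has a centrally generated annihilator or comes from one of the finite $W$-algebras of [Br].

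Several ingredients are adapted from earlier work. Section 3 combines the intertwiner approach to $K$-matrices [Ma, AV] with Sklyanin's dressing construction [Sk]. Lemma 4.3 is close in spirit to [BS, PS]. Section 5 uses noncommutative local cohomology as in [AZ] and a degeneration from [DG]. The Poisson computation in Section 6 is that of [Xu], and the varieties which occur there also appear in [LWW].

We do not determine exactly when two highest weights have the same annihilator, and we prove no analogue for twisted quantum loop algebras. The comparison of module categories proposed in [CG] suggests that such an analogue should exist.

## 2 Twisted Yangians and highest weight modules

We work over $\mathbb C$ and set $\hbar=1$. Let $\mathfrak g$ be a simple Lie algebra and $\theta$ an automorphism with $\theta^2=1$, with eigenspace decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The twisted current algebra is
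$$\mathfrak l=\{x(t)\in\mathfrak g[t]\mid \theta x(-t)=x(t)\}=\mathfrak k\oplus\mathfrak pt\oplus\mathfrak kt^2\oplus\cdots .$$
Its derived algebra contains all components of positive degree. If $c_1,\dots,c_m$ are nonzero numbers with distinct squares, the Chinese remainder theorem gives, for every $n$, a surjection
$$\mathfrak l\twoheadrightarrow \mathfrak l/t^2\mathfrak l\oplus\bigoplus_{i=1}^m\mathfrak g[t]/(t-c_i)^n\mathfrak g[t].\tag{2.1}$$

Let $Y$ be the Yangian of $\mathfrak g$, with generators $x,J(x)$ for $x\in\mathfrak g$. We recall three facts.

**(Y1)** [Dr] The filtration $F$ given by $\deg x=0$, $\deg J(x)=1$ satisfies $\operatorname{gr}Y=U(\mathfrak g[t])$ as Hopf algebras. The involution $\theta$ extends to $Y$, and there are shift maps $\tau_v\colon x\mapsto x$, $J(x)\mapsto J(x)+vx$. The antipode $\mathsf a$ satisfies $\mathsf a^2=\tau_{c_0}$ for a constant $c_0\neq0$.

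**(Y2)** [Dr, GTW] There is $\mathcal R(v)\in1+v^{-1}(Y\otimes Y)[[v^{-1}]]$ such that
$$\mathcal R(v)\,(\tau_v\otimes1)\Delta(y)=(\tau_v\otimes1)\Delta^{\rm op}(y)\,\mathcal R(v).$$
If $v$ has degree $1$, then $\mathcal R(v)-1$ has degree $-1$ and symbol $\Omega/(v+t_1-t_2)$, where $\Omega=\sum_a x^a\otimes x_a$ is a Casimir tensor.

**(Y3)** [KWWY], [IR, Section 2] Let $G$ be the simply connected group of $\mathfrak g$, and let $\mathcal G=G_1[[t^{-1}]]$ be the first congruence subgroup with its standard Poisson–Lie structure. There is a second filtration $F'$ with $\operatorname{gr}'Y\cong\mathbb C[\mathcal G]$ as graded Poisson algebras. For a fundamental representation $\rho$, the coefficient of $v^{-r}$ in $(\rho\otimes1)\mathcal R(v)$ has entries in $F'_r$. Their symbols are the corresponding coefficients of $g\mapsto\rho(g(v))$.

The conventions for (Y3) in the literature differ by $t\mapsto-t$ and $g\mapsto g^{-1}$, which only change the sign of the bracket. The Hilbert series of $\operatorname{gr}'Y$ is $\prod_{r\geq1}(1-s^r)^{-\dim\mathfrak g}$, so $\dim F'_r$ grows subexponentially.

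**Definition 2.1.** A *twisted Yangian* is a subalgebra $B\subset Y$ such that $\Delta(B)\subset Y\otimes B$ and $\operatorname{gr}B=U(\mathfrak l)$.

This covers the algebras mentioned in the introduction, once their centres are removed. We fix such a $B$, and note that $F_0B=U(\mathfrak k)$.

The centralizer in $\mathfrak g$ of a Cartan subalgebra of $\mathfrak k$ is a Cartan subalgebra $\mathfrak h$. We can therefore choose $h\in\mathfrak h\cap\mathfrak k$ which is regular in $\mathfrak g$ and such that $\operatorname{ad}h$ has integer eigenvalues. Write $B=\bigoplus_jB_j$ for the eigenspace decomposition of $\operatorname{ad}h$, and put
$$C=B_0/(B_0\cap BB_{>0}).$$

**Lemma 2.2.** *$C$ is a commutative polynomial algebra, and $\operatorname{gr}C=S(\mathfrak h[t]\cap\mathfrak l)$.*

*Proof.* Lift a homogeneous basis of $\mathfrak l$ to eigenvectors of $\operatorname{ad}h$ in $B$, ordered by increasing eigenvalue. By the PBW theorem, $C$ is spanned by the ordered monomials in the lifts of eigenvalue $0$. The algebra $C$ maps to $Y_0/(Y_0\cap YY_{>0})$. By the triangular decomposition of $Y$, the latter is commutative, with associated graded algebra $S(\mathfrak h[t])$. The images of our monomials have linearly independent symbols, so the map is injective and the lemma follows. ∎

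A *highest weight* is a homomorphism $\Psi\colon C\to\mathbb C$. The module $B\otimes_{B_{\geq0}}\mathbb C_\Psi$ has a one-dimensional top weight space, hence a unique simple quotient $L(\Psi)$.

**Theorem 2.3.** *Let $B$ be a twisted Yangian.*

1. *Every primitive ideal of $B$ is the annihilator of some $L(\Psi)$. The zero ideal is of this form.*
2. *If $P$ is a nonzero primitive ideal, then $B/P$ is Noetherian of finite Gelfand–Kirillov dimension, and $P$ annihilates only finitely many $L(\Psi)$. In particular, only finitely many primitive ideals contain $P$.*

The proof is completed in Section 6.

## 3 The reflection matrix

Let $\omega$ be a minuscule weight if there is one, and the highest short root in types $G_2,F_4,E_8$. Let $(V,\rho)$ be a fundamental $Y$-module of highest weight $\omega$. By [Dr], $V$ is irreducible over $\mathfrak g$ except in type $E_8$, where $V=\mathfrak g\oplus\mathbb C$. Let $D$ be the projection onto $\mathbb C$ in type $E_8$, and put $D=0$ otherwise. We grade $V$ by $D$ and $\operatorname{End}V$ by $\operatorname{ad}D$, and give $v$ degree $1$. Tensor products and Laurent series in $v^{-1}$ are filtered by total degree.

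The map $\rho$ is filtered. It induces a representation $(\bar V,\bar\rho)$ of $\mathfrak g[t]$, on which $t^2\mathfrak g[t]$ acts by zero. This is an evaluation module, except in type $E_8$, where it is a non-split extension with submodule $\mathbb C$ and quotient $\mathfrak g$. In every case $\bar V$ is the local Weyl module of weight $\omega$. Indeed, all composition factors of that module other than $V_\omega$ are trivial, trivial modules have no self-extensions, and $\operatorname{Ext}^1_{\mathfrak g[t]}(V_\omega,\mathbb C)=\operatorname{Hom}_{\mathfrak g}(\mathfrak g\otimes V_\omega,\mathbb C)$. In particular,
$$\operatorname{End}_{\mathfrak g[t]}\bar V=\mathbb C.\tag{3.1}$$

Set
$$\rho_v=\rho\tau_v,\qquad \rho^\theta(y)=(-1)^D\rho(\theta y)(-1)^D,\qquad \rho'_v=\rho^\theta\tau_{-v}.$$
The maps $\rho_v$ and $\rho'_v$ are filtered. On $\mathfrak l$, both induce $\bar\rho_v(x)=\bar\rho(x(t+v))$.

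**Lemma 3.1.** *Let $\beta\colon\mathfrak l\to\operatorname{End}V$ be a $1$-cocycle for $\bar\rho_1$ with $\operatorname{tr}\beta=0$. Then $\beta$ is cohomologous to a multiple of $\partial_v\bar\rho_v|_{v=1}$.*

*Proof.* The ideal $(t^2-1)^2\mathfrak l$ is killed by $\bar\rho_1$, so its derived algebra acts by zero on the self-extension defined by $\beta$. Hence $\beta$ factors through
$$\mathfrak l/t^2(t^2-1)^4\mathfrak l=\mathfrak l/t^2\mathfrak l\oplus\mathfrak g[t]/(t-1)^4\mathfrak g[t].$$
On the first summand, $\beta$ is scalar by (3.1), hence zero. It remains to compute $\operatorname{Ext}^1_{\mathfrak g[t]}(\bar V,\bar V)$.

The global Weyl module $\mathbb W$ is projective among integrable modules with weights $\leq\omega$. Its endomorphism ring is a polynomial ring $\mathbb C[\xi]$, and $\mathbb W/\xi\mathbb W=\bar V$ [CFK]. So the extension group is a quotient of $\operatorname{Hom}(\xi\mathbb W,\bar V)\subset\operatorname{Hom}(\mathbb W,\bar V)=\mathbb C$. The derivative cocycle is not a coboundary, as one sees from its values on $\mathfrak ht$ at the highest weight vector. ∎

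**Proposition 3.2.** *There are $\kappa\in\mathbb C$ and $K(v)\in1+v^{-1}\operatorname{End}V[[v^{-1}]]$, with $K-1$ of total degree at most $-1$, such that*
$$K(v)\rho_v(b)=\rho'_{v+\kappa}(b)K(v)\qquad\text{for all }b\in B.$$

*Proof.* We first allow a series $w\in v+\mathbb C[[v^{-1}]]$ in place of $v+\kappa$. Suppose that $K\rho_v(b)K^{-1}-\rho'_w(b)$ has degree at most $j-k$ for all $j$ and all $b\in F_jB$. This holds with $k=1$ for $K=1$ and $w=v$. The symbols of degree $j-k$ define a derivation of $U(\mathfrak l)$ along $\bar\rho_v$. At $v=1$ it gives a cocycle $\beta$.

The trace of $\beta$ is a character of $\mathfrak l$. It vanishes on $\mathfrak k$, because $\rho$ and $\rho^\theta$ are traceless there, and so it is zero. By Lemma 3.1, we can cancel $\beta$ by changing $K$ in degree $-k$ and adding a multiple of $v^{1-k}$ to $w$. This replaces $k$ by $k+1$, and the process converges.

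Since $K-1$ has degree at most $-1$, the series $K$ contains no positive power of $v$, and $K(\infty)-1$ lowers $D$. The highest power of $v$ in the intertwining relation shows that $K(\infty)$ commutes with $\mathfrak g$. Hence $K(\infty)=1$.

It remains to show that $w-v$ is constant. We work over $\mathbb K=\mathbb C((v^{-1}))$ with the modules $U_1=\rho_v$, $U_2=\rho'_w$ and their iterated duals. All of them are simple over $B\otimes\mathbb K$. Outside type $E_8$, this is because their associated graded modules are simple, by (2.1). In type $E_8$, a proper nonzero submodule would have dimension $1$ by the filtration defined by $D$, and dimension $248$ by the one defined by $-D$.

Write $U^*$ and ${}^*U$ for the duals formed with $\mathsf a$ and $\mathsf a^{-1}$. Since $B$ is a left coideal, adjunction and (Y2) give
$$\operatorname{Hom}_B(U_2,U_1)\cong({}^*U_2\otimes U_1)^B\cong(U_1\otimes{}^*U_2)^B\cong\operatorname{Hom}_B(U_1^*,{}^*U_2).$$
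Here $\mathcal R$ is evaluated at $\pm2v+O(1)$, so it converges. Thus $U_1\cong U_2$ over $B$ implies $U_1^*\cong{}^*U_2$. Repeating the argument gives $U_1^{**}\cong{}^{**}U_2$, that is, $\rho_{v+c_0}\cong\rho'_{w(v)+c_0}$ over $B$. We also have $\rho_{v+c_0}\cong\rho'_{w(v+c_0)}$.

Choose $b\in B$ with symbol $(ht^2)^2$. Then $p(u)=\operatorname{tr}\rho'_u(b)$ is a nonconstant polynomial, and $p(w(v+c_0))=p(w(v)+c_0)$. Both arguments have leading term $v$, so they are equal. The series $w-v$ is therefore periodic, hence constant. ∎

From now on we write $\rho'_v$ for $\rho'_{v+\kappa}$. Define $\delta,\delta'\colon B\to\operatorname{End}V\otimes B[v]$ by $\delta=(\rho_v\otimes1)\Delta$ and $\delta'=(\rho'_v\otimes1)\Delta$. The *reflection matrix* is
$$S(v)=\big((\rho^\theta\otimes1)\mathcal R(-v-\kappa)\big)^{-1}\,K(v)\,(\rho\otimes1)\mathcal R(v)=1+\sum_{r\geq1}S^{(r)}v^{-r}.$$

**Proposition 3.3.** *The entries of every $S^{(r)}$ lie in $B$, and*
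$$S(v)\,\delta(b)=\delta'(b)\,S(v)\qquad\text{for all }b\in B.\tag{3.2}$$

*Proof.* Relation (3.2) follows from (Y2) and Proposition 3.2, since $\Delta^{\rm op}(B)\subset B\otimes Y$.

Suppose that the image of $S$ in $\operatorname{End}V\otimes(Y/B)[[v^{-1}]]$ is nonzero. Its symbol $\bar S$ lies in $\operatorname{End}V\otimes\mathcal N((v^{-1}))$, where $\mathcal N=U(\mathfrak g[t])/U(\mathfrak l)$. By (3.2), $\bar S$ commutes with $\bar\rho_v(x)\otimes1+1\otimes x$ for $x\in\mathfrak l[v^{-1}]$. Take $x=(1-t^2v^{-2})^2y$ with $y\in\mathfrak l$, so that $\bar\rho_v(x)=0$. It follows that the coefficient of the highest power of $v$ in $\bar S$ has $\mathfrak l$-invariant entries.

The $\mathfrak l$-module $\mathfrak l$ has a complement in $\mathfrak g[t]$. By symmetrization, $\mathcal N$ therefore embeds in $\bigoplus_{j\geq1}\mathfrak g^{\otimes j}[t_1,\dots,t_j]$. By (2.1), the value of an invariant at a generic point is invariant under $\mathfrak g^{\oplus j}$, hence zero. This is a contradiction. ∎

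By (Y2), $S-1$ has degree $-1$. The part of its symbol which commutes with $D$ is
$$K_1v^{-1}+\sum_{r\geq1}\sum_a\rho(x^a)\otimes\big(x_at^{r-1}+\theta(x_a)(-t)^{r-1}\big)v^{-r},\tag{3.3}$$
where $K_1$ is a matrix with scalar entries.

## 4 Non-faithful simple modules

Let $P$ be a nonzero primitive ideal of $B$, and put $A=B/P$. We keep the notation $S,\delta,\delta'$ for the images over $A$.

**Theorem 4.1.** *There is $\gamma(v)\in1+v^{-1}\mathbb C[[v^{-1}]]$ such that $\gamma(v)S(v)\in\operatorname{End}V\otimes A[v^{-1}]$.*

The proof uses only the following properties: $S(\infty)=1$, relations (3.1) and (3.2) hold, and $\rho_v,\rho'_v$ are filtered maps which induce $\bar\rho_v$ on $\mathfrak l$.

Call $f\in A[v]$ a *denominator* if $S^{-1}XSf$ is polynomial in $v$ for every $X\in\operatorname{End}V$. We first show that a nonzero denominator exists.

Put $W=(\operatorname{End}V)^*$ and $n=\dim W$, and write $S_\phi=\phi(S)$ for $\phi\in W$. For a finite-dimensional subspace $E\subset A$, let $U_m(E)$ be the span over $k_m=\mathbb C(v_1,\dots,v_m)$ of the products
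$$S_{\phi_m}(v_m)\cdots S_{\phi_1}(v_1)\,e,\qquad \phi_i\in W,\quad e\in E,$$
inside $A((v_1^{-1}))\cdots((v_m^{-1}))$. Dimensions of these spaces are taken over $k_m$.

**Lemma 4.2.** *If $0$ is the only denominator, then $\dim U_m(E)\geq(1+n^{-2})^m\dim E$ for all $E$ and $m$.*

*Proof.* Put $U=U_m(E)$, $U'=k_mU_{m-1}(E)$ and $S=S(v_m)$. Then $\dim U'=\dim U_{m-1}(E)$. As $S$ is invertible, the space
$$Q=(\operatorname{End}V\otimes U)\big/S(\operatorname{End}V\otimes U')$$
has dimension $n(\dim U-\dim U')$. Consider the map $U'\to\operatorname{Hom}(\operatorname{End}V,Q)$ which sends $u$ to $X\mapsto XSu$.

If $u$ is in its kernel, then $S^{-1}XSu\in\operatorname{End}V\otimes U'$ for all $X$. After multiplying $u$ by a nonzero scalar, both $u$ and these matrices are polynomial in $v_m$. Each coefficient of $u$ with respect to $v_1,\dots,v_{m-1}$ is then a denominator, so $u=0$. Hence $\dim U'\leq n^2(\dim U-\dim U')$, and the lemma follows by induction. ∎

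Regard $W$ as the $\mathfrak g[t]$-module dual to $\operatorname{End}\bar V$, and let $W(c)$ be its pullback by $x(t)\mapsto x(t+c)$. Given $c_1,\dots,c_m$, the coproduct and evaluation at $t=0$ define
$$\pi\colon U(\mathfrak l)\to\operatorname{End}\big(W(c_m)\otimes\cdots\otimes W(c_1)\big)\otimes U(\mathfrak k).$$

**Lemma 4.3.** *Let $I$ be a nonzero proper ideal of $U(\mathfrak l)$. There is a polynomial $p$ with the following property. For all large $m$ and generic $c_1,\dots,c_m$, the image $\pi(I)$ contains a subspace $\mathfrak a\otimes1$ such that $\mathfrak aW^{\otimes m}$ has codimension $p(m)$ in $W^{\otimes m}$.*

*Proof.* Choose $0\neq y\in I$, of PBW degree $d\geq1$. Its leading term is a nonzero symmetric tensor $\hat y\in\mathfrak g^{\otimes d}[t_1,\dots,t_d]$. Take $m\geq d$. Choose the $c_i$ as in (2.1), and such that $\hat y$ is nonzero at every $d$-tuple of distinct $c_i$.

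Let $\mathcal E$ be the image of $U(\mathfrak g[t])$ in $\operatorname{End}W$, and $\mathcal E^+$ the image of the augmentation ideal. The ideal $\mathcal E^+$ is idempotent, since $\mathfrak g[t]$ is perfect. By (2.1), the image of $\pi$ is the Noetherian algebra $\mathcal D=\mathcal E^{\otimes m}\otimes U(\mathfrak k)$.

Fix $d$ of the $m$ factors. A simple $\mathcal D$-module has the form $N_1\otimes\cdots\otimes N_d\otimes M$, where the $N_i$ are evaluation modules attached to the chosen factors. Suppose that all $N_i$ are nontrivial. Apply to the operator $y$ linear forms $\lambda_i$ on $\operatorname{End}N_i$ with $\lambda_i(1)=0$. A term of the coproduct survives only if it has a factor in each $N_i$. The result is therefore the scalar obtained by applying $\lambda_1\otimes\cdots\otimes\lambda_d$ to the value of $\hat y$ at the chosen points. The restrictions of the $\lambda_i$ to $\mathfrak g$ are arbitrary, so $y$ does not annihilate this module.

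Let $\mathfrak e$ be the ideal of $\mathcal D$ obtained by replacing $\mathcal E$ with $\mathcal E^+$ in the chosen factors. We have shown that $\mathfrak e$ annihilates every simple $\mathcal D/\pi(I)$-module. It is idempotent and finitely generated, so $\mathfrak e\subset\pi(I)$ by Nakayama's lemma.

Summing over all choices of $d$ factors gives $\mathfrak a$. By (3.1), $\mathcal E^+W$ has codimension one in $W$. Hence the required codimension is $p(m)=\sum_{j<d}\binom mj(n-1)^j$. ∎

**Lemma 4.4.** *Let $p$ be the polynomial attached to $I=\operatorname{gr}P$. For every large $m$, there is $E\neq0$ with $\dim U_m(E)\leq(p(m)+1)\dim E$.*

*Proof.* Let $Y$ act on $W[v]$ by
$$(y\phi)(X)=\sum\phi\big(\rho'_v(\mathsf ay_{(1)})\,X\,\rho_v(y_{(2)})\big).$$
This action is filtered for the dual grading on $W$, and it induces on $\mathfrak l$ the module $W(v)$. We have $1\otimes b=\sum\rho'_v(\mathsf ab_{(1)})\delta'(b_{(2)})$, so (3.2) gives
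$$bS_\phi=\sum S_{b_{(1)}\phi}\,b_{(2)}.$$
Move an element $b\in P$ through $m$ factors in this way. For $\phi\in W^{\otimes m}$ and $e\in A$, we find that
$$\sum b_{(1)}\phi\otimes b_{(2)}e\tag{4.1}$$
lies in the kernel of the surjection $k_m\otimes W^{\otimes m}\otimes E\to U_m(E)$, provided that $E$ contains the elements $b_{(2)}e$.

Choose finitely many $b\in P$ such that the images of their symbols under $\pi$ span a space containing $\mathfrak a\otimes1$. Choose $r$ such that all the corresponding $b_{(2)}$ lie in $F'_rB$. Let $E'$ and $E$ be the images of $F'_jB$ and $F'_{j+r}B$ in $A$, and take the relations (4.1) with $e\in E'$.

We bound their rank from below by specializing $v_i=c_iz$. Let $D$ also denote the grading operator on $W^{\otimes m}$. For $b\in F_kB$ with symbol $\bar b$, the operator $\sum b_{(1)}\otimes b_{(2)}$ has total degree at most $k$. After conjugation by $z^D$ and multiplication by $z^{-k}$, it therefore becomes
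$$\pi(\bar b)+O(z^{-1}).$$
So the specialized relations span vectors whose leading terms fill $\mathfrak aW^{\otimes m}\otimes E'$. Their rank is at least $(n^m-p(m))\dim E'$. Consequently,
$$\dim U_m(E)\leq p(m)\dim E+n^m(\dim E-\dim E').$$
By subexponential growth, we can choose $j$ so that $\dim E-\dim E'\leq n^{-m}\dim E$. ∎

*Proof of Theorem 4.1.* For large $m$, the bounds in Lemmas 4.2 and 4.4 are incompatible. Hence there is a denominator $f\neq0$.

The antipode axioms show that $\operatorname{End}V\otimes A[v]$ is spanned by $\delta(B)\cdot\operatorname{End}V[v]$, and also by $\delta'(B)\cdot\operatorname{End}V[v]$. Let $a,b\in A$ and $X\in\operatorname{End}V$. Write $b=\sum\delta(b_i)X_i$ and $Xa\,\delta'(b_i)=\sum\delta'(a_{ij})X_{ij}$. By (3.2),
$$S^{-1}Xa\,S\,bf=\sum\delta(a_{ij})\,\big(S^{-1}X_{ij}Sf\big)\,X_i,$$
which is polynomial in $v$. Let $s_{kl}$ and $s'_{kl}$ be the entries of $S$ and $S^{-1}$. Taking for $X$ a matrix unit gives
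$$s'_{11}(v)\,a\,s_{kl}(v)\,b\,f(v)\in A[v]\qquad\text{for all }a,b\in A.\tag{4.2}$$

We now use a standard property of primitive algebras: if $\sum u_iau'_i=0$ for all $a\in A$, then $\sum u_i\otimes u'_i=0$. To see this, let $M$ be a faithful simple module. Since $A$ has countable dimension, $\operatorname{End}_AM=\mathbb C$. We may assume that the $u_i$ are linearly independent. For $m\in M$, write $u'_im=\sum_j\alpha_{ij}m_j$ with linearly independent $m_j$. By the density theorem, the vectors $am_j$ can be prescribed arbitrarily. Hence $\sum_i\alpha_{ij}u_i=0$ for each $j$, and all $u'_im$ vanish.

Apply this property twice to each negative power of $v$ in (4.2). We obtain
$$s'_{11}(v)\otimes s_{kl}(v)\otimes f(v)\in A^{\otimes3}[v].$$
Choose linear forms $\lambda,\lambda'$ on $A$ with $\lambda(1)=1$ and $\lambda'(f(v))\neq0$. The nonzero Laurent series $\lambda(s'_{11}(v))\lambda'(f(v))$ multiplies $S(v)$ into a polynomial. Dividing this series by its leading term gives $\gamma$. ∎

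## 5 Highest weight modules over filtered algebras

In this section, $A$ is any prime algebra with an exhaustive filtration starting with $\mathbb C$, such that $R=\operatorname{gr}A$ is commutative and finitely generated. Let $h\in A$ be such that $\operatorname{ad}h$ preserves the filtration and is diagonalizable with integer eigenvalues. We call these eigenvalues weights and denote them by subscripts. Let $X$ be the variety of $R$, and let $X^+$ and $X^-$ be the zero sets of $R_{<0}$ and $R_{>0}$.

**Theorem 5.1.** *Suppose that $X^+\cap X^-$ is a single point and that $\dim X^\pm\leq\frac12\dim X$. Then $A$ has a faithful simple module containing a nonzero vector annihilated by $A_{>0}$.*

Put $e=\dim X$. Choose generators of $R$ which are homogeneous for both degree and weight. Let $x_1,\dots,x_a$ be those of positive weight and $y_1,\dots,y_b$ those of negative weight. The first hypothesis implies that $R$ is finite over the polynomial ring $\mathbb C[x,y]$.

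Let $\mathcal O$ be the category of left $A$-modules on which $h$ is locally finite and in which every vector is killed by $A_{\geq k}$ for some $k$. The module $\Delta_k=A/AA_{\geq k}$ has an associated graded module which is finite over $\mathbb C[y]$. So its graded pieces are finite-dimensional and vanish in large weights, and $\Delta_k\in\mathcal O$.

**Lemma 5.2.** *If no simple module in $\mathcal O$ is faithful, then some nonzero ideal annihilates all of $\mathcal O$.*

*Proof.* Let $\Lambda$ be the finite set of eigenvalues of $h$ on $(\Delta_1)_0$. Let $m\neq0$ be a generalized eigenvector, with eigenvalue $\mu$, in a module of $\mathcal O$. If $j\geq0$ is maximal with $A_jm\neq0$, then $A_{>0}$ kills $A_jm$, and so $\mu+j\in\Lambda$.

It follows that every nonzero module in $\mathcal O$ has an eigenvalue in $\Lambda$. Every module in $\mathcal O$ is therefore generated by its generalized eigenspaces for $\Lambda$. These are killed by $A_{\geq k}$ once $k$ exceeds the diameter of $\Lambda$. For such $k$, the annihilator of $\Delta_k$ annihilates $\mathcal O$.

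The eigenvalues of $h$ on $(\Delta_k)_j$ are among those on $(\Delta_k)_0$, shifted by $j$. So the generalized eigenspaces of $\Delta_k$ are finite-dimensional, and $\Delta_k$ has finite length. The product of the annihilators of its composition factors kills it. This product is nonzero because $A$ is prime. ∎

If $e=0$, then $A$ is finite-dimensional and the theorem is clear. Assume that $e>0$. We call a graded vector space $H$ *small* if $\dim H_j=O(|j|^{e-2})$ as $j\to-\infty$. For a finitely generated bigraded $\mathbb C[x,y]$-module $N$, write $H^i(N)$ for local cohomology with respect to the ideal $(x)$.

**Lemma 5.3.** *The weight spaces $H^i(N)_j$ are finite-dimensional, and vanish for $i>a$ and for $j\gg0$. If $\dim N<e$, then every $H^i(N)$ is small. The sequence $\sum_i(-1)^i\dim H^i(R)_j$ is not $O(|j|^{e-2})$.*

*Proof.* The ring $\mathbb C[x_I,y_J]$ of a coordinate subspace has local cohomology only in degree $|I|$, where it is
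$$\Big(\prod_{i\in I}x_i^{-1}\Big)\mathbb C[x_I^{-1},y_J].$$
A finite free resolution of $N$ now gives the first assertion. Let $\mathrm{Hilb}_N(s,z)$ be the Hilbert series for degree and weight. The same resolution shows that $\sum_{i,j}(-1)^i\dim H^i(N)_j\,z^j$ is the expansion of the rational function $\mathrm{Hilb}_N(1,z)$ in powers of $z^{-1}$.

A Gröbner degeneration can only increase $\dim H^i(N)_j$, by semicontinuity. The resulting monomial module is filtered by shifted rings of coordinate subspaces of dimension at most $\dim N$. This gives the second assertion.

For the third, it suffices to show that $\mathrm{Hilb}_R(1,z)$ has a pole of order $e$ at $z=1$. Filter $R$ by the ideals $I_k=RR_{\geq k}$ for $k\geq0$. This filtration is finite in each degree, so $R'=\bigoplus_k I_k/I_{k+1}$ has the same Hilbert series as $R$. The space $I_k/I_{k+1}$ is spanned by $R_{\leq0}R_k$, and $(RR_{<0})_k\subset I_{k+1}$. Multiplication therefore gives a surjection
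$$(R/RR_{>0})\otimes(R/RR_{<0})\twoheadrightarrow R'.$$
Thus $R'$ is a finite $\mathbb C[x,y]$-module annihilated by an ideal of $\mathbb C[x]$ and an ideal of $\mathbb C[y]$, each defining a variety of dimension at most $e/2$.

Passing to initial modules, we write $\mathrm{Hilb}_R$ as a sum of Hilbert series of shifted rings $\mathbb C[x_I,y_J]$ with $|I|,|J|\leq e/2$. At least one term has $|I|+|J|=e$. Every such term has $|I|=|J|=e/2$, and contributes a positive multiple of $(-1)^{e/2}(1-z)^{-e}$ to the leading pole. These contributions cannot cancel. ∎

For a finitely generated $\mathbb Z$-graded right $A$-module $M$, define
$$\mathsf H^i(M)=\varinjlim_k\operatorname{Ext}^i_{A_{\geq0}}(A_{\geq0}/A_{\geq k},M).$$
Short exact sequences give long exact sequences. We equip $M$ with a good filtration by graded subspaces.

**Lemma 5.4.** *We have $\dim\mathsf H^i(M)_j\leq\dim H^i(\operatorname{gr}M)_j$. For each $j$, the two sides have the same alternating sum over $i$.*

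*Proof.* Put $N=\operatorname{gr}M$. The ring $R_{\geq0}$ is finitely generated, and $N_{\geq0}$ is finite over it. The ideals $R_{\geq k}$ are cofinal with the powers of $R_{>0}$. Hence
$$H^i(N)=\varinjlim_k\operatorname{Ext}^i_{R_{\geq0}}(R_{\geq0}/R_{\geq k},N).$$
We claim that this limit is reached at a finite stage, for fixed $i$ and fixed weight.

Resolve $R_0$ by finite free $R_{\geq0}$-modules generated in nonnegative weights. This shows that $\operatorname{Ext}^q(R_0,N)$ and $\operatorname{Ext}^q(R_0,N_{\geq0})$ agree in nonnegative weights. The latter module is finitely generated and killed by $R_{>0}$, so its weights are bounded above. Now let $Q$ be any finite $R_0$-module placed in weight zero. The spectral sequence
$$\operatorname{Ext}^p_{R_0}\big(Q,\operatorname{Ext}^q_{R_{\geq0}}(R_0,N)\big)\Rightarrow\operatorname{Ext}^{p+q}_{R_{\geq0}}(Q,N)$$
bounds the weights of $\operatorname{Ext}^i(Q,N)$ from above, independently of $Q$. Therefore $\operatorname{Ext}^i(R_{\geq k}/R_{\geq k+1},N)_j=0$ for $k\gg0$, which proves the claim.

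For a finitely generated graded $A_{\geq0}$-module $Q$ with a good filtration, a filtered free resolution gives a spectral sequence from $\operatorname{Ext}(\operatorname{gr}Q,N)_j$ to $\operatorname{Ext}(Q,M)_j$. It converges, because the filtration on each term of the complex is exhaustive and bounded below.

For $Q=A_{\geq k}/A_{\geq k+1}$, this shows that the limit defining $\mathsf H^i(M)_j$ is also reached at a finite stage. For $Q=A_{\geq0}/A_{\geq k}$ with $k$ large, it gives the inequality. Take $k$ large enough for all $i\leq a+1$. The first page then vanishes in degree $a+1$, and the equality of alternating sums follows. ∎

*Proof of Theorem 5.1.* Suppose that no simple module in $\mathcal O$ is faithful, and let $I\neq0$ be an ideal given by Lemma 5.2. By Lemmas 5.3 and 5.4, some $\mathsf H^i(A)$ is not small. Let $c\leq a$ be maximal such that $\mathsf H^c(M)$ is not small for some $M$. By maximality, $\mathsf H^c$ sends surjections to maps with small cokernel. Taking a free cover of $M$ shows that $\mathsf H^c(A)$ is not small.

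Left multiplication makes $\mathsf H^c(A)$ a graded left $A$-module. Its graded pieces are finite-dimensional and vanish in large weights. So it lies in $\mathcal O$ and is annihilated by $I$.

Choose homogeneous generators of $I$ as a right ideal. They define maps $A^r\twoheadrightarrow I\hookrightarrow A$, with suitable shifts, whose composite induces zero on $\mathsf H^c$. The first map has small cokernel on $\mathsf H^c$. The cokernel of the second embeds in $\mathsf H^c(A/I)$. Since $A$ is prime and Noetherian, $I$ contains a regular element, and therefore $\dim\operatorname{gr}(A/I)<e$. So this cokernel is small too. Hence $\mathsf H^c(A)$ is small, a contradiction.

Thus some simple module in $\mathcal O$ is faithful. It contains a nonzero vector killed by $A_{>0}$, as in the proof of Lemma 5.2. ∎

## 6 Primitive ideals and the affine Grassmannian

We return to the twisted Yangian $B$, with the filtration induced by $F'$. Define $\sigma(g)=\theta(g(-t))^{-1}$ for $g\in\mathcal G$. This is an involutive anti-automorphism of the group. It is a Poisson map, since inversion and $t\mapsto-t$ both reverse the bracket. Let $\Sigma=\mathcal G^\sigma$, and define $q\colon\mathcal G\to\Sigma$ by $q(g)=\sigma(g)g$. This map is onto, since $q(s^{1/2})=s$.

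**Proposition 6.1.** *We have $\operatorname{gr}'B=q^*\mathbb C[\Sigma]$, and the symbol of $S(v)$ is the function $s\mapsto\rho(s(v))$ on $\Sigma$. If $f_1,f_2\in\mathbb C[\mathcal G]$ are $\sigma$-invariant, then*
$$\{f_1\circ q,\ f_2\circ q\}=2\{f_1,f_2\}\circ q.\tag{6.1}$$

*Proof.* The symbol of $S$ is given by (Y3) and $K(\infty)=1$. Consider the elements $\operatorname{tr}(\rho(x)S^{(r)})$, where $x$ runs over a basis of $\mathfrak k$ for odd $r$ and of $\mathfrak p$ for even $r$. By (3.3), their ordered monomials form a basis of $B$.

A point of $\Sigma$ is $\exp\sum_r\xi_rt^{-r}$, with $\xi_r\in\mathfrak k$ for odd $r$ and $\xi_r\in\mathfrak p$ for even $r$. The $F'$-symbol of $\operatorname{tr}(\rho(x)S^{(r)})$ is $\operatorname{tr}(\rho(x)\rho(\xi_r))$ plus a polynomial in the earlier $\xi_j$. These symbols are thus coordinates on $\Sigma$, which proves the first assertion.

Pull $f_i$ back along the multiplication $\mathcal G\times\mathcal G\to\mathcal G$, which is a Poisson map. The pullback is invariant under $(g_1,g_2)\mapsto(\sigma g_2,\sigma g_1)$. So its differential at $(\sigma g,g)$ has the form $(\sigma^*\alpha_i,\alpha_i)$, and $d(f_i\circ q)_g=2\alpha_i$. If $\Pi$ is the Poisson bivector, both sides of (6.1) equal $4\Pi_g(\alpha_1,\alpha_2)$. ∎

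The group $G_1[t^{-1}]$ of polynomial loops is the union of its intersections $\mathcal S_\lambda$ with the orbits $\mathrm{Gr}^\lambda$ of the affine Grassmannian. By [KWWY, Theorems 2.5 and 2.7], each $\mathcal S_\lambda$ is a symplectic leaf of $\mathcal G$, and its closure in $\mathcal G$ has symplectic singularities. Loop rotation scales the symplectic form with nonzero weight.

The element $h$ defines a conjugation action of $\mathbb C^\times$, which preserves the form. Since $h$ is regular, a fixed polynomial loop takes values in a maximal torus and is therefore constant. So $1$ is the only fixed point in $G_1[t^{-1}]$.

**Lemma 6.2.** *The attracting and repelling sets of $1$ meet $\mathcal S_\lambda$ in isotropic subvarieties.*

*Proof.* Take a projective resolution of $\overline{\mathcal S}_\lambda$ which is an isomorphism over $\mathcal S_\lambda$ and is equivariant for conjugation and loop rotation. The symplectic form extends to it. The preimage of the attracting set is the union of the Białynicki-Birula cells of the fixed components $Z$ for conjugation. These components lie over $1$, so they are smooth and projective.

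Loop rotation acts trivially on $H^0(Z,\Omega^2)$, by Hodge theory. Hence the form vanishes on $Z$. On the cell attracted to $Z$, an invariant form is the pullback of its restriction to $Z$, so the form vanishes there too. The repelling set is treated in the same way. ∎

*Proof of Theorem 2.3.* Let $P\neq0$ be primitive, and put $A=B/P$. By Theorem 4.1, the entries of all the $S^{(r)}$ span a finite-dimensional subspace of $A$. So there is $l$ such that the symbols of $S^{(r)}$ vanish in $\operatorname{gr}'A$ for $r>l$. By Proposition 6.1, $\operatorname{gr}'A$ is finitely generated. Thus $A$ is Noetherian of finite Gelfand–Kirillov dimension.

The variety $X$ of $\operatorname{gr}'A$ is a Poisson subvariety of $\Sigma$, on which $\rho(s)$ is a polynomial of degree at most $l$ in $t^{-1}$. Such loops lie in $G_1[t^{-1}]$, because the affine line is simply connected. Hence $X$ is contained in finitely many $\mathcal S_\lambda$, and $X^+\cap X^-=\{1\}$.

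If $\mathcal S_\lambda$ meets $\Sigma$, it is stable under $\sigma$, and $\mathcal S_\lambda^\sigma$ is a smooth symplectic subvariety. Its tangent spaces are spanned by the Hamiltonian vector fields of $\sigma$-invariant functions. By (6.1), these vector fields preserve $X$. Therefore $X$ is a finite union of connected components of the varieties $\mathcal S_\lambda^\sigma$. By Lemma 6.2, $X^\pm$ meets each such component in an isotropic subvariety. Hence $\dim X^\pm\leq\frac12\dim X$.

Theorem 5.1 now gives a faithful simple $A$-module with a nonzero vector $m$ killed by $A_{>0}$. The algebra $A_0/(A_0\cap AA_{>0})=(\Delta_1)_0$ is a finite-dimensional quotient of the commutative algebra $C$. So $A_0m$ contains a common eigenvector of $C$, and the module is some $L(\Psi)$. Any $\Psi$ with $PL(\Psi)=0$ is a character of that finite-dimensional algebra, so there are finitely many of them. This proves (2), and also (1) for nonzero ideals.

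It remains to find a faithful $L(\Psi)$. Let $S_\pm(v)\in B_0[[v^{-1}]]$ be the diagonal entries of $S(v)$ at the highest and lowest weight vectors of $V$, and consider $S_+/S_-$ in $C[[v^{-1}]]$. By (3.3), for odd $r\geq3$ its coefficient of $v^{-r}$ has symbol $yt^{r-1}$ for a fixed $y\in\mathfrak h\cap\mathfrak k$. We have $y\neq0$, because the two weights differ on $h$.

By Lemma 2.2, $\Psi$ can take arbitrary values on these coefficients. Choose it so that the series $\Psi(S_+/S_-)$ diverges. If $L(\Psi)$ had a nonzero annihilator, this series would be rational by Theorem 4.1. Hence $L(\Psi)$ is faithful. ∎

## 7 Twisted Yangians of type $\mathfrak o_N$ and $\mathfrak{sp}_N$

Let $\mathfrak g_N$ be $\mathfrak o_N$ or $\mathfrak{sp}_N$, with $N\geq2$, and let $\top$ be the transposition for the corresponding bilinear form. Olshanski's algebra $Y^{tw}(\mathfrak g_N)\subset Y(\mathfrak{gl}_N)$ is generated by the coefficients of $\mathsf s(u)=\mathsf t(u)\mathsf t^\top(-u)$, where $\mathsf t(u)$ is the generating matrix of $Y(\mathfrak{gl}_N)$. With Yang's matrix $R(u)$, the relations are
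$$R(u-v)\,\mathsf s_1(u)\,R^\top(-u-v)\,\mathsf s_2(v)=\mathsf s_2(v)\,R^\top(-u-v)\,\mathsf s_1(u)\,R(u-v),\tag{7.1}$$
$$\mathsf s^\top(-u)=\mathsf s(u)\pm\frac{\mathsf s(u)-\mathsf s(-u)}{2u}.\tag{7.2}$$

By [Mo, Chapter 2], $Y^{tw}(\mathfrak g_N)=Z\otimes B$, where $Z$ is the centre and $B\subset Y(\mathfrak{sl}_N)$ satisfies Definition 2.1. Each even series $g\in1+u^{-2}\mathbb C[[u^{-2}]]$ defines an automorphism $\mathsf s(u)\mapsto g(u)\mathsf s(u)$.

For even $l$, let $\mathcal W_l$ be the quotient by the coefficients of $u^{-r}$ in $\mathsf s(u)$ with $r>l$. By [Br], this is the finite $W$-algebra of a nilpotent element of Jordan type $(l^N)$. The ambient Lie algebra is $\mathfrak{sp}_{Nl}$ if $\mathfrak g_N=\mathfrak o_N$, and $\mathfrak o_{Nl}$ if $\mathfrak g_N=\mathfrak{sp}_N$.

**Theorem 7.1.** *Let $M$ be a simple $Y^{tw}(\mathfrak g_N)$-module. Either its annihilator is generated by a maximal ideal of $Z$, or the twist of $M$ by some even series factors through some $\mathcal W_l$.*

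*Proof.* The centre acts by a character, so $M$ is simple over $B$. If $M$ is faithful over $B$, we are in the first case. Suppose that it is not.

Relation (7.1) is (3.2) for the matrix $\mathsf s(v)$ and the representations
$$\rho_v\colon\mathsf t(u)\mapsto R^\top(-u-v),\qquad\rho'_v\colon\mathsf t(u)\mapsto R(u-v).$$
Both are filtered, and both induce on $\mathfrak l$ the dual vector representation evaluated at $v$. After specializing the centre, the proof of Theorem 4.1 therefore applies to $\mathsf s$. So $\gamma(u)\mathsf s(u)$ acts on $M$ as a polynomial in $u^{-1}$, for some scalar series $\gamma$.

Substitute this in a diagonal entry of (7.2), and apply a linear form sending $1$ to $1$. We obtain $\gamma(u)b(u)=\gamma(-u)a(u)$ with $a,b\in1+u^{-1}\mathbb C[u^{-1}]$. The series
$$g(u)=\tfrac12a(u)a(-u)\big(\gamma(u)+\gamma(-u)\big)=\tfrac12a(-u)\big(a(u)+b(u)\big)\gamma(u)$$
is even and is a polynomial multiple of $\gamma$. Hence $g(u)\mathsf s(u)$ acts as a polynomial in $u^{-1}$, and any even $l$ bounding its degree has the required property. ∎
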